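\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Local quasisymmetric rigidity of Sierpi\'nski carpets]{Local quasisymmetric rigidity of Sierpi\'nski carpets in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Sierpi\'nski carpets in $\R^d$, $d\ge2$, built on cubical grids from an arbitrary sequence of patterns of bounded order. We prove that every locally quasisymmetric homeomorphism between connected open subsets of two such carpets is affine. In particular, every quasisymmetric map of one carpet onto another is a symmetry of the unit cube. We also show that the bound on the orders cannot be dropped: the square carpet obtained by removing the central square of a $(2k+1)^{180}\times(2k+1)^{180}$ grid at step $k$ has infinitely many quasisymmetric self-maps.
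\end{abstract}

\maketitle

\section{Introduction}

Sierpi\'nski carpets occur as Julia sets and as boundaries of hyperbolic groups. In both settings the natural maps between them are quasisymmetric; see the survey \cite{Bo2}. All planar carpets are homeomorphic \cite{Wh}, so any rigidity must come from the metric.

An embedding $f$ of a subset of $\R^d$ into $\R^d$ is \emph{$\eta$-quasisymmetric} \cite{TV}, for a homeomorphism $\eta$ of $[0,\infty)$, if
\[
\frac{|f(x)-f(y)|}{|f(x)-f(z)|}\le\eta\Big(\frac{|x-y|}{|x-z|}\Big)\qquad\text{for all }x,y,z\text{ with }x\ne z.
\]
It is \emph{locally quasisymmetric} if each point has a neighborhood on which it is quasisymmetric.

Bonk and Merenkov \cite{BM1} proved that the quasisymmetric self-maps of the standard carpet $S_3$ are isometries, and that the standard carpets $S_p$ are pairwise inequivalent. Zeng and Su \cite{ZS} obtained rigidity and a classification for their four-hole carpets $F_{n,p}$. Rigidity of every $S_p$ was proved in \cite{BM2}. The strongest result known to us is due to Wang and Wen \cite{WW}. They allow any planar pattern of disjoint Jordan polyomino holes, or a periodic sequence of such patterns, and show that a quasisymmetric map of one such carpet onto another is a symmetry of the square.

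These theorems concern planar self-similar sets and maps defined on the whole carpet. Their proofs depend on Bonk's uniformization \cite{Bo1}, a two-dimensional tool. Here we remove all three restrictions.

\subsection{Main results}
Let $d\ge2$ and $I=[0,1]^d$. A \emph{pattern of order $n$} is a subdivision of $I$ into $n^d$ equal closed cubes, together with a nonempty family of these cubes, called \emph{removed}. We require that the union of the removed cubes miss $\partial I$, and that each of its components be homeomorphic to a closed $d$-ball. These components are the \emph{holes} of the pattern. The other cubes are \emph{retained}. For $d=2$ these are the patterns of \cite{WW}.

Let $\mathbf P=(P_k)_{k\ge1}$ be any sequence of patterns, of orders $n_k$. The only $0$-cell is $I$. We copy $P_k$ into every $(k-1)$-cell by a positive homothety. The copies of the retained cubes are the \emph{$k$-cells}, and the copies of the holes are the \emph{holes of generation $k$}. The \emph{grid carpet} $S(\mathbf P)$ is the set of points that lie in a $k$-cell for every $k$. It has \emph{bounded type} if $\sup n_k<\infty$. No symmetry or periodicity is assumed.

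\begin{theorem}\label{T1}
Let $S,S'\subset\R^d$ be grid carpets of bounded type. Let $U\subset S$ and $V\subset S'$ be relatively open, with $U$ nonempty and connected. Then every locally quasisymmetric homeomorphism $f:U\to V$ is the restriction of an affine map $x\mapsto Ax+b$, where $A$ is the product of a permutation matrix and an invertible diagonal matrix. If all holes of $S$ and $S'$ are cubes, then $f$ is a similarity.
\end{theorem}

To our knowledge this is new even for $S=S'=S_3$. Local rigidity for round carpets that are limit sets is due to Merenkov \cite{Me2}.

\begin{theorem}\label{T2}
Every quasisymmetric homeomorphism between two grid carpets of bounded type in $\R^d$ is the restriction of a symmetry of the cube $I$.
\end{theorem}

Theorem \ref{T2} contains the rigidity theorems quoted above for $S_p$, for $F_{n,p}$ and for the carpets of \cite{WW}. It also covers the standard Sierpi\'nski spaces in every dimension. For the simplest patterns we obtain a local classification as well.

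\begin{theorem}\label{T3}
Let $S(\mathbf P)$ and $S(\mathbf P')$ have bounded type, and suppose that each hole of each pattern is a single cube of its subdivision. The two carpets have quasisymmetrically equivalent nonempty open subsets if and only if there are an integer $c$ and a symmetry $\tau$ of $I$ such that $P'_{k+c}=\tau P_k$ for all large $k$.
\end{theorem}

Thus no nonempty open subset of $F_{n,p}$ is equivalent to an open subset of a different $F_{n',p'}$, or of any $S_m$.

It is natural to ask whether Theorem \ref{T2} holds for all sequences of patterns. It does not. For odd integers $a_k\ge3$, let $S_{\mathbf a}$ be the planar grid carpet whose $k$th pattern removes the central square of an $a_k\times a_k$ grid. These are the carpets studied in \cite{MTW}.

\begin{theorem}\label{T4}
If $a_k=(2k+1)^{180}$, then $S_{\mathbf a}$ has infinitely many quasisymmetric self-maps that are the identity on $\partial I$.
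\end{theorem}

\subsection{Idea of the proofs}
We first show that the quasisymmetric self-maps of a weak tangent are \emph{uniformly} quasisymmetric (Section \ref{S:mod}). This is a modulus estimate in the spirit of \cite{Sc,Bo1,BM1}. The device of discarding an exceptional hole comes from \cite{Bo1}.

A self-map that preserves a hole therefore generates a compact group. We extend its action over the holes and apply the theorems of Newman and Yang on transformation groups of manifolds. Bounding the dimension of the orbit space by means of an invariant metric is an idea of Repov\v s and \v S\v cepin \cite{RS}; see also \cite{Ma}. The recently announced solution of the Hilbert--Smith conjecture \cite{OA} would shorten this step, but we do not use it.

A blow-up argument then shows that a local quasisymmetric map close to the identity is the identity, and gives unique continuation (Section \ref{S:wt}). These two statements replace Merenkov's stabilization and uniqueness theorems for planar Schottky maps \cite{Me1}, on which \cite{BLM,BM2,WW} rely.

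Self-similarity is replaced by the pigeonhole principle (Section \ref{S:rig}). In any long row of cells there are two on which $f$ is the same up to translations, and this relation spreads along the row. Translations in a thin strip along a side are also used in \cite{WW}, after a conjugacy relation has been derived from self-similarity. Our passage to a periodic target plays the part of the Latt\`es map in \cite{BM2}.

Theorem \ref{T4} is proved in Section \ref{S:flex} by a back-and-forth construction that matches holes of different generations.

\subsection{Remark}
The affine map in Theorem \ref{T1} need not be a similarity. Consider two constant sequences of planar patterns of order $6$. Let the first have the hole $[\frac26,\frac46]^2$, and the second the holes $[\frac26,\frac46]\times[\frac16,\frac26]$ and $[\frac26,\frac46]\times[\frac46,\frac56]$. Then $(x,y)\mapsto(x,y/2)$ takes the first carpet onto the lower half of the second.

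The carpet in Theorem \ref{T4} has positive area. We do not know whether $S_{\mathbf a}$ is rigid whenever it has area zero and $(a_k)$ is unbounded. Nor do we treat patterns that are rotated from cell to cell.

\section{Grid sets}\label{S:grid}

In Sections \ref{S:grid}--\ref{S:rig} all patterns have order at most a fixed number $N$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$, $N$ and the other data named. Interiors and boundaries of cells and holes are taken in $\R^d$. An \emph{open embedding} is a homeomorphism onto a relatively open subset of the target.

\subsection{Definitions}
A finite family of cubes of a grid is \emph{face-connected} if any two members are joined by a chain in the family in which consecutive cubes share a $(d-1)$-face. Equivalently, the interior of its union is connected. We use the same word for the union.

\begin{lem}\label{L:pattern}
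The retained cubes of a pattern are face-connected. So are the retained cubes that contain a given point $x$.
\end{lem}

\begin{proof}
By Alexander duality, finitely many disjoint closed balls do not separate $\inte I$. This gives the first claim.

The second is clear unless $x\in\partial Q$ for a hole $Q$. Near $x$, the manifold $\partial Q$ is the cone over its intersection with a small sphere. This intersection therefore has the homology of $\mathbb S^{d-2}$, and by duality it divides the sphere into exactly two components. One lies in $Q$ and the other outside $Q$. Hence the complement of $Q$ is connected near $x$.
\end{proof}

A \emph{grid set} $X$ is given by the following data. For each $k$ in $\{k_0,k_0+1,\dots\}$ or in $\Z$, there is a cubical grid $\G_k$ of $\R^d$ with mesh $s_k$, and a nonempty family of its cubes, the $k$-cells. The $k$-cells and the holes of generation $k$ arise from the $(k-1)$-cells by one pattern, as in the introduction. We require:
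\begin{itemize}
\item[(F)] for every $k$ and $x$, the $k$-cells containing $x$ are face-connected.
\end{itemize}
The set $X$ consists of the points that lie in a cell of every generation. Only three kinds will occur:
\begin{itemize}
\item grid carpets;
\item \emph{periodic} sets, for which every cube of $\G_{k_0}$ is a cell;
\item \emph{two-sided} sets, for which $k$ ranges over $\Z$.
\end{itemize}
By Lemma \ref{L:pattern}, (F) passes from one generation to the next, so it is automatic for the first two kinds. The same lemma shows that the $k$-cells in a face-connected union of earlier cells are face-connected.

The following facts are immediate from the construction.
\begin{itemize}
\item[(G1)] A cube of a later grid that lies in a cell $C$ and meets $\partial C$ is a cell. Hence $\partial C\subset X$. The sets $X\cap C$, for $k$-cells $C$, are translates of one another.
\item[(G2)] Each $(k-1)$-cell contains a hole $Q$ of generation $k$, at distance at least $s_k$ from its boundary. We have $X\cap Q=\partial Q$, $\diam Q\asymp s_k$ and $\operatorname{vol}Q\asymp s_k^d$. A cell $C$ is the union of $X\cap C$ and the holes in $C$. The bounded components of $\R^d\setminus X$ are the interiors of the holes.
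\item[(G3)] Distinct holes satisfy $\dist(Q,Q')\gtrsim\min\{\diam Q,\diam Q'\}$.
\end{itemize}

\subsection{Connectivity}

\begin{lem}\label{L:conn}
Let $X$ be a grid set.
\begin{enumerate}
\item If $\Omega$ is a face-connected union of $k$-cells, then $X\cap\Omega$ is path connected, and $X\cap\inte\Omega$ is connected and dense in it.
\item Points $x,y\in X$ with $|x-y|<s_k$ are joined in $X$ by a path of diameter $O(s_k)$.
\item If $X$ is two-sided and $a,y,w\in X$ satisfy $|w-a|\ge|y-a|>0$, then $y$ and $w$ are joined in $X$ by a path at distance $\gtrsim|y-a|$ from $a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The boundary of a cell is joined to the boundaries of its children through boundaries of children. Following a nested sequence of cells, we join any point of $X\cap C$ to $\partial C$. This gives path connectedness. Density holds because every cell contains a hole.

Now join two points of $X\cap\inte\Omega$ by a path $\gamma$ in $\inte\Omega$. The holes that meet $\gamma$ lie in $\inte\Omega$, and their diameters form a null family. So their union with $\gamma$ is a continuum $K$. A separation of $X\cap K$ would extend over these holes to a separation of $K$, because each hole has connected boundary. Thus $X\cap K$ is connected.

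(2) Any $k$-cells containing $x$ and $y$ intersect. Apply (F) and (1).

(3) Choose $k$ with $s_k\asymp|y-a|$ and $2\sqrt d\,s_k<|y-a|$. Let $v$ be a vertex of $\G_k$ nearest to $a$, and put $K=v+[-s_k,s_k]^d$. Let $\Omega$ be the union of the $k$-cells containing $v$. Then $X\cap\inte K\subset\Omega$, and $\Omega\cap\partial K$ is a path connected subset of $X$ by (F). Take any path in $X$ from $y$ to $w$. If it meets $\Omega$, replace the part between its first and last visits by a path in $\Omega\cap\partial K$. The result avoids $\inte K\supset B(a,s_k/2)$.
\end{proof}

In particular, grid sets are connected and locally connected. Let $\Omega_l(x)$ be the union of the $l$-cells containing $x$. The sets $X\cap\Omega_l(x)$ form a neighborhood basis at $x$. Let $Z_k(X)$ be the boundary of the union of all $k$-cells.

\begin{lem}\label{L:thin}
If $Z\subset Z_k(X)$ is closed and $O\subset X$ is open and connected, then $O\setminus Z$ is connected and dense in $O$.
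\end{lem}

\begin{proof}
Let $x\in O$ and let $l\ge k$ be large. The connected set $X\cap\inte\Omega_l(x)$ lies in $O\setminus Z$ and is dense in a neighborhood of $x$. So $x$ lies in the closure of exactly one component of $O\setminus Z$, and this component is a locally constant function of $x$.
\end{proof}

\begin{lem}\label{L:peri}
Let $f$ be an open embedding of an open subset $U$ of a grid set $X$ into a grid set $Y$. Let $Q$ be a hole with $\partial Q\subset U$. Then one of the two components of $\R^d\setminus f(\partial Q)$ misses $Y$. If it is the bounded one, as it must be when $Y$ is unbounded, then it is the interior of a hole of $Y$.
\end{lem}

\begin{proof}
Let $O$ be the component of $U$ containing $\partial Q$. By the Jordan--Brouwer theorem, $\R^d\setminus f(\partial Q)$ has two components, each with boundary $f(\partial Q)$. By Lemma \ref{L:thin}, $f(O)$ misses one of them, say $D$. Since $f(O)$ is a neighborhood of $\partial D$ in $Y$, the set $D\cap Y$ is open and closed in $Y$. It is therefore empty. So $D$ is a component of $\R^d\setminus Y$, and (G2) applies.
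\end{proof}

\section{Auxiliary results}\label{S:aux}

\subsection{Quasisymmetric maps}
We use the elementary distortion and compactness properties in \cite[Chapter 10]{He} without comment. We also need the following facts; see \cite[Theorem 10.19 and Corollary 11.5]{He}.

\begin{thm}\label{T:qs}
Let $f$ be an embedding of a connected subset of $\R^d$ into $\R^d$.
\begin{enumerate}
\item Suppose that $|x-y|\le|x-z|$ implies $|f(x)-f(y)|\le H|f(x)-f(z)|$. Then $f$ is $\eta$-quasisymmetric, with $\eta$ depending only on $d$ and $H$.
\item If $f$ is quasisymmetric, one can take $\eta(t)=C\max\{t^\alpha,t^{1/\alpha}\}$ for some $C,\alpha>0$.
\end{enumerate}
\end{thm}

\subsection{Transformation groups}
Manifolds are topological and have no boundary.

\begin{thm}[Newman \cite{Ne}; see also \cite{Dr}]\label{T:newman}
Let $T$ be a homeomorphism of finite order of a connected manifold $M$.
\begin{enumerate}
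\item If $T$ is the identity on a nonempty open set, then $T=\id$.
\item If $M$ is compact and carries a metric, there is $\varepsilon>0$, depending only on this metric space, such that $T=\id$ whenever all orbits have diameter less than $\varepsilon$.
\end{enumerate}
\end{thm}

\begin{thm}[Yang \cite{Ya}]\label{T:yang}
If the group $\Z_p$ of $p$-adic integers acts continuously and effectively on a connected $d$-manifold $M$, then $M/\Z_p$ has integral cohomological dimension $d+2$. In particular, its topological dimension is at least $d+2$.
\end{thm}

\subsection{Dimension}
We use three facts about separable metric spaces \cite[Chapters III and VII]{HW}. A space of Hausdorff $d$-measure zero has topological dimension at most $d-1$. Taking the cone over a compact space raises dimension by at most one. A countable union of closed sets of dimension at most $d$ has dimension at most $d$.

\section{A carpet modulus estimate}\label{S:mod}

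For a function $u$ on a subset of $X$, let $\osc(u,T)$ be its oscillation on $X\cap T$. The next lemma is a lower bound for the carpet modulus of the paths joining two continua, in a form that allows one hole to be ignored.

\begin{lem}\label{L:loewner}
Let $\Omega$ be a face-connected union of at most $L$ $k$-cells of a grid set $X$. Let $E,F\subset X\cap\Omega$ be continua of diameter at least $\delta s_k$. Let $u$ be continuous on $X\cap\Omega$, with $u\le0$ on $E$ and $u\ge1$ on $F$. Suppose that
\begin{equation}\label{E:cells}
\sum_{m\text{-cells }C\subset\Omega}\osc(u,C)^d\to0\qquad(m\to\infty).
\end{equation}
Then for every hole $Q_*$,
\[
\sum_{\text{holes }Q\subset\Omega,\ Q\ne Q_*}\osc(u,Q)^d\ge c(d,N,L,\delta)>0 .
\]
\end{lem}

\begin{proof}
Scale so that $s_k=1$. Some coordinate projection of $E$ is an interval of length $\gtrsim1$. Lift its normalized length measure to a probability measure $\mu_E$ on $E$ by a Borel section. Define $\mu_F$ in the same way. Let $\nu$ be the sum of $\mu_E$, $\mu_F$ and Lebesgue measure on $\Omega$. Then $\nu(B(z,r))\lesssim r$ for all $z$ and $r$.

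We define a random path $\gamma\subset\Omega$. Choose $x\in E$ and $y\in F$ with laws $\mu_E$ and $\mu_F$. Take a chain of distinct face-adjacent cells in $\Omega$ from $x$ to $y$. Choose a uniform point in each cell of the chain, independently, and join $x$, these points and $y$ in order by segments.

Each segment has one endpoint whose law is at most $\nu$, while the other is conditionally uniform in a nearby unit cube. Hence
\begin{equation}\label{E:hit}
\mathbb P\big(\gamma\text{ meets }\overline B(w,r)\big)\lesssim\int\Big(\frac r{r+|\xi-w|}\Big)^{d-1}d\nu(\xi).
\end{equation}
Splitting the integral at $|\xi-w|=\sqrt r$ shows that it is $O(\sqrt r)$. So there is $\varepsilon_0>0$ such that $\gamma$ avoids any given set of diameter at most $\varepsilon_0$ with probability at least $1/2$.

Put $\mathcal I(z)=\int|\xi-z|^{1-d}d\nu(\xi)$ and $q=d/(d-1)$. The function $z\mapsto\nu(B(z,2^{-j}))$ has supremum $O(2^{-j})$ and integral $O(2^{-jd})$. Summing over the dyadic scales below $2\diam\Omega$ gives
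\[
\|\mathcal I\|_{L^q(\Omega)}\lesssim\sum_j2^{j(d-1)}(2^{-j})^{1/d}(2^{-jd})^{1/q}=\sum_j2^{-j/d}\lesssim1 .
\]
Fix $m>k$. The $m$-cells in $\Omega$ and the holes in $\Omega$ of generation at most $m$ tile $\Omega$. Let $p(T)$ be the probability that $\gamma$ meets the tile $T$. By \eqref{E:hit}, $p(T)\lesssim(\diam T)^{d-1}\inf_T\mathcal I$. Since $\operatorname{vol}T\asymp(\diam T)^d$, we get $\sum_Tp(T)^q\lesssim1$.

Distinct tiles meet only in points of $X$. So the oscillations of $u$ on the tiles that meet $\gamma$ add up to at least $1$. If $Q_*\not\subset\Omega$ or $\diam Q_*\le\varepsilon_0$, taking expectations gives
\[
\frac12\le\sum_{T\ne Q_*}p(T)\osc(u,T)\lesssim\Big(\sum_{T\ne Q_*}\osc(u,T)^d\Big)^{1/d}.
\]
Now let $m\to\infty$ and use \eqref{E:cells}.

In the remaining case, $Q_*$ has generation $k'=k+O(1)$. Apply the case already proved to the union of the $k'$-cells in $\Omega$. It is face-connected, contains $E$ and $F$, and does not contain $Q_*$.
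\end{proof}

Let $h$ be a quasisymmetric homeomorphism of a two-sided set $W$ onto itself. By Lemma \ref{L:peri}, $h$ permutes the boundaries of the holes. In each $m$-cell $C$ choose a hole $Q_C$ of generation $m+1$. Then $\diam h(W\cap C)\lesssim\diam h(\partial Q_C)$, and different cells give different holes. Comparing volumes, we obtain for every cell $B$
\begin{equation}\label{E:sum}
\sum_{\text{cells }C\subset B}\big(\diam h(W\cap C)\big)^d\lesssim\big(\diam h(W\cap B)\big)^d .
\end{equation}
The sum runs over all generations, and the constant depends on the distortion function of $h$.

\begin{prop}\label{P:uniform}
There is $\eta_0$, depending only on $d$ and $N$, such that every quasisymmetric homeomorphism $h$ of a two-sided grid set $W$ onto itself is $\eta_0$-quasisymmetric.
\end{prop}

\begin{proof}
We verify the hypothesis of Theorem \ref{T:qs}(1). Let $0<|x-y|\le|x-z|$ and put $a=h(x)$. By Lemma \ref{L:conn}(2), there is a path $E'\subset W\cap\overline B(a,\rho)$ from $a$ to $h(z)$, with $\rho\asymp|h(z)-a|$. By Lemma \ref{L:conn}(3), there is a path $F'\subset W$ from $h(y)$ to a point as distant as we like, which avoids $B(a,R)$, with $R\asymp|h(y)-a|$. Suppose that $R\ge e^{m^2}\rho$ for an integer $m\ge1$. It suffices to bound $m$ in terms of $d$ and $N$.

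Choose $k$ with $2|x-z|<s_k\le2N|x-z|$. Let $\Omega$ be the union of the $k$-cells that meet a fixed $k$-cell containing $x$. It is face-connected by (F), and it contains $W\cap B(x,s_k)$. So $h^{-1}(E')$ and $h^{-1}(F')$ have subpaths $E$ and $F$ in $\Omega$ of diameter at least $s_k/(2N)$.

Put $\lambda(w)=\log(|w-a|/\rho)$. For a hole $Q$, let $J(Q)$ be the interval $\lambda(\partial Q)$. Consider the holes for which $J(Q)$ meets $[t,t+1]$.
\begin{itemize}
\item Those with $|J(Q)|\le1$ lie in $\overline B(a,e^{t+2}\rho)$ and satisfy $|J(Q)|\lesssim\diam Q/(e^t\rho)$. By volume, the sum of $|J(Q)|^d$ over them is $O(1)$.
\item The others meet this ball and have diameter $\gtrsim e^t\rho$. By (G3) there are $O(1)$ of them.
\end{itemize}
Hence, for an interval $J$ with $|J|\ge1$ and any family of holes with $|J(Q)\cap J|\le\beta$,
\begin{equation}\label{E:span}
\sum_Q\frac{|J(Q)\cap J|^d}{|J|^d}\lesssim\frac{1+\beta^{d-1}}{|J|^{d-1}} .
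\end{equation}

If $|J(Q)\cap[0,m^2]|\le m$ for all holes, take $J=[0,m^2]$ and $\beta=m$. Otherwise some $J(Q')$ contains an interval $J\subset[0,m^2]$ of length $m$. By (G3), every hole $Q\ne Q'$ then has $|J(Q)\cap J|=O(1)$; we discard $Q'$ and take $\beta=O(1)$. In both cases \eqref{E:span} is $O(m^{1-d})$.

Let $\theta$ equal $0$ to the left of $J$, equal $1$ to the right of $J$, and be affine on $J$. Put $u=\theta\circ\lambda\circ h$. Then $u=0$ on $E$ and $u=1$ on $F$. Since $\theta\circ\lambda$ is Lipschitz, \eqref{E:sum} gives \eqref{E:cells}. Apply Lemma \ref{L:loewner}, ignoring the hole that $h$ sends to $Q'$ if one was discarded. We obtain $1\lesssim m^{1-d}$, with a constant depending only on $d$ and $N$.
\end{proof}

\section{Weak tangent spaces}\label{S:wt}

\subsection{Rigidity of two-sided sets}
We say that a map $g$ \emph{preserves} a hole $Q$ if $g(\partial Q)=\partial Q$.

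\begin{prop}\label{P:global}
Let $g$ be a quasisymmetric homeomorphism of a two-sided grid set $W$ onto itself. Suppose that either
\begin{enumerate}
\item[(a)] $g$ is the identity on the boundary of some hole, or
\item[(b)] $g$ preserves every hole of negative generation.
\end{enumerate}
Then $g=\id$.
\end{prop}

\begin{proof}
\emph{Step 1: a compact group.} All the iterates $g^j$, $j\in\Z$, are $\eta_0$-quasisymmetric by Proposition \ref{P:uniform}, and they preserve a common hole. Their closure under locally uniform convergence is therefore a compact group $G$ of $\eta_0$-quasisymmetric homeomorphisms of $W$. Its elements satisfy the same hypothesis (a) or (b) as $g$.

The images of a given hole under $G$ stay in a bounded set and have diameters bounded below. So each hole has a finite orbit and an open stabilizer. An element that preserves all holes is the identity. Hence $G$ is profinite. It is topologically generated by $g$, so it is a product over the primes $p$ of groups that are finite cyclic $p$-groups or copies of $\Z_p$. It suffices to show that $G$ contains no copy of $\Z_p$ and no element of prime order.

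\emph{Step 2: an action on a manifold.} For each hole $Q$, fix a homeomorphism $\kappa_Q$ of the closed unit ball onto $Q$. If $\gamma\in G$ and $\gamma(\partial Q)=\partial Q'$, extend $\gamma$ over $Q$ by
\[
\gamma(\kappa_Q(t\xi))=\kappa_{Q'}\big(t\,\kappa_{Q'}^{-1}\gamma\kappa_Q(\xi)\big),\qquad0\le t\le1,\quad|\xi|=1 .
\]
This defines an action of $G$ on the union $\widehat W$ of $W$ and its holes. The action is continuous, because stabilizers of holes are open and, in a bounded set, small holes have uniformly small images.

Let $M$ be the interior of $\widehat W$ in $\R^d$. It is $G$-invariant by invariance of domain. The set $\widehat W$ is the union of all cells. By (F), any two cells lie in a face-connected union of earlier cells. So $M$ is connected and dense in $\widehat W$, and $G$ acts effectively on $M$.

\emph{Step 3: no $p$-adic subgroup.} Suppose that $H\subset G$ is a copy of $\Z_p$, with Haar probability measure $d\gamma$. Put
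\[
D(x,y)=\Big(\int_H|\gamma(x)-\gamma(y)|^d\,d\gamma\Big)^{1/d},\qquad x,y\in W .
\]
This is an $H$-invariant metric. By equicontinuity it induces the usual topology. Integrating \eqref{E:sum} over $H$ gives
\[
\sum_{\text{cells }C\subset B}\big(\diam_D(W\cap C)\big)^d<\infty
\]
for every cell $B$. The contribution of generation $m$ tends to $0$, so $(W,D)$ has Hausdorff $d$-measure zero. The same holds for $W/H$ with the quotient metric. Hence $\dim W/H\le d-1$.

The image of a hole $Q$ in $\widehat W/H$ is the cone over the image of $\partial Q$ in $W/H$. Its dimension is thus at most $d$. Therefore $\dim M/H\le\dim\widehat W/H\le d$, contrary to Theorem \ref{T:yang}.

\emph{Step 4: no torsion.} Let $T\in G$ have finite order. We claim that $T$ is the identity on the boundary of some hole $Q$. In case (a) this is given.

In case (b), every point of $W$ lies within $O(s_0)$ of a hole of generation $-1$. That hole is preserved, so $|\gamma(x)-x|\lesssim s_0$ for all $x\in W$ and $\gamma\in G$. Let $Q$ be a hole of generation $-l$. After scaling by $1/s_{-l}$, the sphere $\partial Q$ is a translate of one of finitely many polyhedra, and the orbits of $T$ on it have diameter $O(s_0/s_{-l})$. For large $l$, Theorem \ref{T:newman}(2) proves the claim.

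The extension of $T$ is then the identity on $Q$. By Theorem \ref{T:newman}(1), $T=\id$.
\end{proof}

\subsection{Passing to weak tangents}

\begin{lem}\label{L:blow}
Let $X_\nu$ be periodic grid sets whose initial generations tend to $-\infty$. Suppose that $\G_0$ is the unit grid and $0\in X_\nu$ for each $\nu$. Let $g_\nu:X_\nu\cap B(0,R_\nu)\to X_\nu$ be $\eta$-quasisymmetric open embeddings, with $R_\nu\to\infty$. Suppose that each $g_\nu$ maps onto itself some set of diameter at least $1$ contained in a fixed ball.

Then, along a subsequence, the cells of each generation eventually agree on every bounded set with those of a two-sided set $W$. Moreover, there is a quasisymmetric homeomorphism $g$ of $W$ onto itself such that $g_\nu(x_\nu)\to g(x)$ whenever $x_\nu\in X_\nu$ and $x_\nu\to x$.
\end{lem}

\begin{proof}
In each generation there are finitely many possibilities for the pattern, for the grid, and for the cells that meet a given ball. A diagonal argument produces $W$, and (F) passes to the limit. The maps $g_\nu$ are normalized, so a subsequence converges to an $\eta$-quasisymmetric embedding $g:W\to W$.

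To see that $g$ is onto, let $y_\nu\in X_\nu$ tend to $y\in W$. By Lemma \ref{L:conn}(2), $y_\nu$ is joined to $g_\nu(0)$ in $X_\nu$ by a path that stays in a fixed ball. The open set $g_\nu(X_\nu\cap B(0,R))$ has its relative boundary in $g_\nu(X_\nu\cap\partial B(0,R))$. For a large $R$ independent of $\nu$, the latter set misses the path. So the points $g_\nu^{-1}(y_\nu)$ exist and are bounded, and $y\in g(W)$.
\end{proof}

\begin{prop}\label{P:gap}
For every $\eta$ there is $\varepsilon=\varepsilon(d,N,\eta)>0$ with the following property. Let $X$ be periodic with initial generation $k_0$, let $x\in X$, and let $0<r\le s_{k_0}$. If $g:X\cap B(x,r)\to X$ is an $\eta$-quasisymmetric open embedding with $|g-\id|\le\varepsilon r$, then $g=\id$ on $X\cap B(x,r/2)$.
\end{prop}

\begin{proof}
Suppose that there are counterexamples with $\varepsilon\to0$, and consider one of them. Call a hole in $B(x,r)$ \emph{moved} if $g$ does not preserve it. By Lemma \ref{L:peri} and (G3), a moved hole has diameter $O(\varepsilon r)$. There are moved holes in $B(x,r/2)$, namely the small holes near any point that is not fixed.

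Start with one of these. If the current hole has generation $k$ and a moved hole of earlier generation lies within distance $\varepsilon^{-1/2}s_k$, pass to that hole. The meshes increase geometrically and remain $O(\varepsilon r)$. So the process stops, after traveling a distance $O(\sqrt\varepsilon\,r)$. We reach a moved hole $Q\subset B(x,3r/4)$, of generation $k$ say, such that no hole of earlier generation within distance $\varepsilon^{-1/2}s_k$ is moved.

Renumber the generations and rescale so that $k=0$ and $s_k=1$. Place the origin at a vertex of $Q$. Both $r$ and $s_{k_0}$ now tend to infinity as $\varepsilon\to0$. There is a preserved hole of generation $-1$ at bounded distance, so Lemma \ref{L:blow} applies. The limit map preserves every hole of negative generation. By Proposition \ref{P:global}, it is the identity. But each $g(\partial Q)$ bounds a hole different from $Q$, and so cannot approach $\partial Q$, by (G3). This is a contradiction.
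\end{proof}

\begin{prop}\label{P:unique}
Let $X$ be periodic and let $O\subset X$ be open and connected. A locally quasisymmetric open embedding $g:O\to X$ that is the identity on a nonempty open set is the identity on $O$.
\end{prop}

\begin{proof}
Otherwise the interior of the fixed point set has a boundary point $x\in O$. Choose $l$ such that $g$ is quasisymmetric on a neighborhood of $X\cap\Omega_l(x)$. Call a cell $C$ \emph{fixed} if $g=\id$ on $X\cap C$. For large $k$, the $k$-cells in $\Omega_l(x)$ include both fixed and non-fixed cells. They are face-connected, so there is a fixed $k$-cell $C_k$ adjacent to a non-fixed $k$-cell $C_k'$.

Rescale $C_k$ to the unit cube and apply Lemma \ref{L:blow}. The limit map is the identity on a cell, hence everywhere by Proposition \ref{P:global}(a). So along a subsequence, $|g-\id|=o(s_k)$ on the ball of radius $6\sqrt d\,s_k$ about a vertex of $C_k$. By Proposition \ref{P:gap}, $C_k'$ is eventually fixed, a contradiction.
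\end{proof}

\section{Quasisymmetric rigidity}\label{S:rig}

Let $f:U\to V$ be a quasisymmetric homeomorphism between connected open subsets of grid carpets $S$ and $S'$ of bounded type. Constants may now depend on its distortion function. Primes refer to $S'$.

Let $X_k$ be the periodic set with initial grid $\G_k$ and the later patterns of $S$. Define $X_j'$ similarly from $S'$. Then $S'\setminus Z_j(S')$ is an open subset of $X_j'$, and $X_j'$ is invariant under $s_j'\Z^d$.

For a coordinate unit vector $e$, a \emph{row} of $k$-cells in direction $e$ is a union of $k$-cells $C,\ C+s_ke,\ \dots,\ C+ms_ke$, with $m\ge0$.

\subsection{Periodicity along rows}

\begin{lem}\label{L:row}
Let $K\subset U$ be compact. There is $L$ such that the following holds for all large $k$. If $\Omega$ is a row of at least $L$ $k$-cells in direction $e$ with $S\cap\Omega\subset K$, then there are $v=ms_ke$, with $1\le m\le L$, and $w\in\R^d$ such that
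\begin{equation}\label{E:period}
f(z+v)=f(z)+w\qquad\text{whenever }z,\,z+v\in S\cap\Omega .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: many cells of one generation.} Let $C_1,\dots,C_L$ be consecutive cells of the row, and put $\delta_i=\diam f(S\cap C_i)$. Choose $x_i\in S\cap C_i$ at distance at least $s_{k+1}$ from $\partial C_i$. By quasisymmetry, $|f(z)-f(x_i)|\gtrsim\delta_i$ for all $z\in U\setminus\inte C_i$. For large $k$ the numbers $\delta_i$ are small compared with $\dist(f(K),S'\setminus V)$. So there is a cell $C_i'$ of $S'$, of some generation $j_i$, with
\[
s'_{j_i}\asymp\delta_i,\qquad S'\cap C_i'\subset f(S\cap\inte C_i).
\]
By Theorem \ref{T:qs}(2), the ratios $\delta_i/\delta_{i'}$ are at most $L^{O(1)}$. So the $j_i$ take $O(\log L)$ values, and $\gtrsim L/\log L$ indices share one value $j$. We keep only these indices.

\emph{Step 2: two cells on which $f$ agrees.} Write $C_i=C+t_i$ and $C_i'=C'+t_i'$, for a fixed $k$-cell $C$ and a fixed $j$-cell $C'$. The maps
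\[
\varphi_i:S'\cap C'\to S\cap\inte C,\qquad\varphi_i(y)=f^{-1}(y+t_i')-t_i,
\]
are uniformly quasisymmetric. After both cells are rescaled to unit size, they have a common modulus of continuity, independent of $k$ and $L$. Hence, given $\varepsilon>0$, we can choose $L$ independently of $k$ so that $|\varphi_i-\varphi_{i'}|\le\varepsilon s_k$ for some $i<i'$.

Choose $y_0\in S'\cap C'$ at distance at least $s'_{j+1}$ from $\partial C'$, and put $z_0=\varphi_i(y_0)$. If $z\in U$ and $f(z)\notin\inte C_i'$, then $|f(z)-f(z_0+t_i)|\gtrsim\delta_i$. Consequently $|z-z_0-t_i|\ge cs_k$, for a constant $c\in(0,1)$. This applies in particular to all $z\in\partial C_i$. Therefore
\[
B(z_0,cs_k)\subset\inte C,\qquad S\cap B(z_0,cs_k)\subset\varphi_i(S'\cap\inte C').
\]
Thus $g=\varphi_{i'}\circ\varphi_i^{-1}$ is an open embedding of $X_k\cap B(z_0,cs_k)$ into $X_k$. Its distortion is bounded independently of $k$ and $L$, and $|g-\id|\le\varepsilon s_k$. If $\varepsilon$ is small enough, Proposition \ref{P:gap} gives $g=\id$ near $z_0$. This says that \eqref{E:period} holds on a nonempty open subset of $S\cap\inte C_i$, with
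\[
v=t_{i'}-t_i,\qquad w=t'_{i'}-t_i'\in s_j'\Z^d .
\]

\emph{Step 3: continuation.} The set $\Omega\cap(\Omega-v)$ is a row containing $C_i$. Let $O$ be the intersection of $S$ with its interior; it is connected. The maps $z\mapsto f(z)$ and $z\mapsto f(z+v)$ are open embeddings of $O$ into $S'$. Remove from $O$ the preimages of $Z_j(S')$ under these two maps. By two applications of Lemma \ref{L:thin} in $S'$, the remaining open set $O'$ is connected and dense in $O$.

Both $h_1(z)=f(z)$ and $h_2(z)=f(z+v)-w$ are quasisymmetric open embeddings of $O'$ into $X_j'$. They agree on a nonempty open set. By Proposition \ref{P:unique}, applied to $h_2\circ h_1^{-1}$, they agree on $O'$. Continuity gives \eqref{E:period}.
\end{proof}

\begin{lem}\label{L:edge}
Let $\Pi$ be a row of cells in direction $e$ with $S\cap\Pi\subset U$. Then $f$ is affine on every edge $\sigma$ of the box $\Pi$ parallel to $e$.
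\end{lem}

\begin{proof}
For large $k$, the cubes of $\G_k$ in $\Pi$ that meet $\sigma$ form a row of $k$-cells, by (G1). By Lemma \ref{L:row}, $f$ agrees with an affine map on an arithmetic progression that runs along $\sigma$ with step at most $Ls_k$. Let $k\to\infty$ and use uniform continuity.
\end{proof}

\subsection{Proofs of the rigidity theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Every nonempty open subset of $S$ spans $\R^d$ affinely, and $U$ is connected. So to prove that $f$ is affine we may work locally, and assume that $f$ is quasisymmetric.

Let $B$ be a cell with $S\cap B\subset U$. By Lemma \ref{L:edge}, $f$ has a constant derivative along each edge of $B$. We claim that parallel edges have the same derivative.

Let $\sigma$ be an edge of $B$ in direction $e$. Let $e'\perp e$ be a coordinate vector, with sign chosen so that it points along an edge of $B$ from either endpoint of $\sigma$. For large $k$, let $\Omega$ be the row of $k$-cells in $B$ along $\sigma$. Both $\sigma$ and $\sigma+s_ke'$ are edges of $\Omega$, so $f$ is affine on both. By \eqref{E:period}, its derivative on each is $w/|v|$. Hence $f(z+s_ke')-f(z)$ is independent of $z\in\sigma$. Taking for $z$ the two endpoints of $\sigma$, we see that the two edges of $B$ in direction $e'$ at these points have the same derivative. The claim follows.

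The derivatives along the edges thus define a linear map $A_B$. Suppose that $B_1$ and $B_2$ are face-adjacent cells of one generation with $S\cap(B_1\cup B_2)\subset U$. They have common edges in $d-1$ directions, and they form a row in the remaining direction. By Lemma \ref{L:edge}, $A_{B_1}=A_{B_2}$.

The children of $B$ are face-connected, and a child in a corner has the same linear map as $B$. So all descendants of $B$ have the linear map $A_B$. It follows that $f-A_B$ is constant on the set of their vertices, which is dense in $S\cap B$. Thus $f$ is affine on $S\cap B$, and the affine maps of face-adjacent cells coincide. By (F), $f$ is affine on the neighborhood $S\cap\Omega_l(x)$ of any $x\in U$, for large $l$.

Hence $f$ is the restriction of an affine map $\Phi$. It is invertible, because $V$ spans $\R^d$. Let $Q$ be a hole in a cell $B$ as above. The unbounded component of $\R^d\setminus\Phi(\partial Q)$ contains $\Phi(\partial B)\subset S'$. By Lemma \ref{L:peri}, $\Phi(Q)$ is a hole of $S'$. The facets of a hole are parallel to the coordinate hyperplanes, and all $d$ directions occur. So the linear part of $\Phi$ permutes the coordinate hyperplanes, and has the stated form. If $Q$ and $\Phi(Q)$ are cubes, then $\Phi$ is a similarity.
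\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1} the map is affine. Both carpets have convex hull $I$, and an affine bijection of $I$ is a symmetry of $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If the patterns agree as stated, then the parts of the two carpets in the interiors of suitable cells are similar.

Conversely, restrict a quasisymmetric equivalence to a connected open set. By Theorem \ref{T1}, it is a similarity $\Phi$ that permutes the coordinate directions. Let $\lambda$ be its ratio, and let $B$ be a cell with $S\cap B$ in the domain. We have seen that $\Phi$ sends holes in $B$ to holes. Hence $\Phi(S\cap B)=S'\cap\Phi(B)$, and the holes in $B$ correspond exactly to those in $\Phi(B)$.

Both boxes contain holes of all large generations. Comparing side lengths gives an integer $c$ with $\lambda s_k=s'_{k+c}$ for all large $k$. So $\Phi$ sends a cube of $\G_k$ to a cube of $\G'_{k+c}$, and hence $\G_k$ onto $\G'_{k+c}$. A grid cube is a cell exactly when its interior meets the carpet. Therefore $\Phi$ sends the $k$-cells in $B$ to the $(k+c)$-cells in $\Phi(B)$. This gives $P'_{k+c}=\tau P_k$ for large $k$, where $\tau$ is determined by the linear part of $\Phi$.
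\end{proof}

\section{A non-rigid carpet}\label{S:flex}

Let $a_k=(2k+1)^{180}$ and $S=S_{\mathbf a}\subset\C$. A hole $Q$ of generation $k$ is a square, with center $c(Q)$ and side $\ell(Q)=s_k=(a_1\cdots a_k)^{-1}$. Put $a(Q)=a_k$ and $r(Q)=a_k^{1/4}s_k$. Let $B_Q$ be the closed disk of radius $r(Q)$ about $c(Q)$. We record three facts.
\begin{itemize}
\item[(S1)] A hole $Q$ has distance at least $a(Q)\ell(Q)/3$ from $\partial I$ and from every other hole of at least the same size.
\item[(S2)] If $s_j\le t/2<s_{j-1}$, then every disk of radius $t$ in $I$ meets a hole of side at least $t/(2a_ja_{j+1})$. Indeed, the disk contains a square of $\G_j$, which either lies in a hole or is a cell.
\item[(S3)] $\log(1/s_k)\asymp k\log k$ for $k\ge2$. Hence $a(Q)\asymp a(R)$ whenever $\log\ell(Q)\asymp\log\ell(R)$.
\end{itemize}
We use the standard theory of planar quasiconformal maps \cite{LV}, and write $\mu_F$ for the Beltrami coefficient of $F$.

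\subsection{Partial matchings}
We construct a sequence of smooth diffeomorphisms $F$ of $\C$, each equal to the identity outside $I$. Each maps finitely many \emph{source} holes onto \emph{target} holes. These holes are called \emph{matched}, on their respective sides. Let $\delta(z)$ be the distance from $z\in I$ to the union of $\partial I$ and the matched source holes. We maintain the following conditions for $F$, and the corresponding conditions for $F^{-1}$:
\begin{itemize}
\item[(I1)] $|\mu_F|\le m_1$;
\item[(I2)] $\delta(z)\|D^2F(z)\|\le\Lambda\|DF(z)\|$ for $z\in I$;
\item[(I3)] if the source hole $Q$ is unmatched, then $B_Q$ meets no matched source hole.
\end{itemize}
Here $m_1=(1+m_0)/2$, for an absolute constant $m_0<1$ specified below, and $\Lambda$ is a large constant depending only on $m_1$. Implicit constants may depend on $m_1$ and $\Lambda$. A large integer $k_0$ is chosen last.

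Fix a diffeomorphism of a $2\times1$ rectangle that is the identity near the boundary and exchanges, by translations, the squares of side $1/10$ at the centers of the two halves. We require $m_0$ to bound its Beltrami coefficient. The initial map $F$ is a rescaled copy of it on two adjacent $(k_0-1)$-cells, and is the identity elsewhere. Declare all holes of generation at most $k_0$ matched. Then (I1)--(I3) hold, the last by (S1).

At any stage, for an unmatched source hole $Q$, write
\begin{equation}\label{E:notation}
b=a(Q),\quad\sigma=\ell(Q),\quad z_0=c(Q),\quad w_0=F(z_0),\quad\sigma'=\sigma\|DF(z_0)\|.
\end{equation}
By (I2) and (I3),
\begin{equation}\label{E:affine}
\|DF(z)-DF(z_0)\|\lesssim\frac{|z-z_0|}{r(Q)}\,\|DF(z_0)\|\qquad\text{for }|z-z_0|\le r(Q)/2 .
\end{equation}
By (I1), $F$ is uniformly quasisymmetric. So for $t=O(r(Q))$, the set $F(B(z_0,t))$ lies between two disks about $w_0$ with radii comparable to $t\sigma'/\sigma$.

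The maps $F^{\pm1}$ are also uniformly H\"older on $I$, so $\log\sigma'\asymp\log\sigma$. By (S3), every hole whose side is within a factor $b^{10}$ of $\sigma$ or $\sigma'$ has $a(\cdot)\asymp b$. At these scales, (S2) provides a hole of side at least $b^{-3}t$ meeting any disk of radius $t$ in $I$.

\begin{lem}\label{L:move}
With the notation \eqref{E:notation}, let $\theta\in\{0,\frac1{10}\}$. Let $P$ be a hole with
\[
b^{-4}\sigma'\le\ell(P)\lesssim\sigma',\qquad|c(P)-w_0|\lesssim b^\theta\sigma' .
\]
Then $F$ can be changed inside $\Delta=B(z_0,b^{\theta+1/30}\sigma)$ to a diffeomorphism $\widetilde F$ with $\widetilde F(Q)=P$ and
\begin{equation}\label{E:cost}
\sup_\Delta|\mu_{\widetilde F}|\le\max\{m_0,\inf_\Delta|\mu_F|\}+O(b^{-1/60}).
\end{equation}
Once $Q$ and $P$ are declared matched, $\widetilde F$ and $\widetilde F^{-1}$ satisfy \textup{(I2)}.
\end{lem}

\begin{proof}
Translate so that $z_0=0$, and write $DF(0)z=\alpha(z+\mu\bar z)$. Put
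\[
\rho=b^{\theta+1/30}\sigma,\qquad r_0=b^{1/60}\sigma,\qquad T=\log(r_0/\sigma),\qquad\zeta=\log\frac{\ell(P)}{\alpha\sigma},
\]
with $|\operatorname{Im}\zeta|\le\pi$. We use two smooth functions of $t=\log(|z|/r_0)$.
\begin{itemize}
\item The function $\xi$ equals $1$ for $t\le-T$ and $0$ for $t\ge0$, and satisfies $-2/T\le\xi'\le0$ and $|\xi''|\lesssim T^{-2}$.
\item The function $\chi$ equals $1-e^{-\beta}$, where $\beta$ is a fixed function with $\beta=0$ for $t\le0$, $0\le\beta'\le1$, and $\beta'=1$ for $t\ge1$. Thus $0\le\chi'\le1-\chi$.
\end{itemize}
Define
\[
G(z)=c(P)+\alpha\big(ze^{\zeta\xi(t)}+\mu\chi(t)\bar z\big).
\]
For $|z|\le\sigma$ we have $G(z)=c(P)+\ell(P)z/\sigma$, so $G(Q)=P$.

For $\sigma\le|z|\le r_0$, we have $|\mu_G|=|u|/|2+u|$ with $u=\zeta\xi'$. The bounds on $\ell(P)$ give $|u|\le500$ and $\operatorname{Re}u\ge-1/2$, when $k_0$ is large. Since $|2+u|^2-|u|^2=4+4\operatorname{Re}u\ge2$, this gives $|\mu_G|\le m_0$ for an absolute constant $m_0<1$.

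For $|z|\ge r_0$,
\[
|\mu_G|\le|\mu|\,\frac{\chi+\chi'/2}{1-\chi'/2}\le|\mu| .
\]
In all three zones $G$ has positive Jacobian.

On the annulus $\rho/2\le|z|\le\rho$, compare $F$ and $G$ with the affine map $w_0+DF(0)z$. For $i=0,1,2$, the derivatives of order $i$ of both differences are
\[
O\big(b^{-1/60}|\alpha|\rho^{1-i}\big).
\]
For $F$ this follows from (I2), since $\rho\le b^{-7/60}r(Q)$. For $G$ it follows from $1-\chi\lesssim r_0/\rho$ and $|c(P)-w_0|\lesssim b^{-1/30}|\alpha|\rho$.

Let $\phi$ be a fixed smooth cutoff, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. Put
\[
\widetilde F=F+\phi(|z|/\rho)(G-F).
\]
This is a proper local diffeomorphism of $\C$, hence a diffeomorphism. The estimates above and \eqref{E:affine} give \eqref{E:cost}.

The formulas also show that on $\Delta$,
\[
|z|\,\|D^2\widetilde F(z)\|\le\Lambda_0\|D\widetilde F(z)\|,\qquad|\widetilde F(z)-c(P)|\le\Lambda_0|z|\,\|D\widetilde F(z)\| .
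\]
Here $\Lambda_0$ is an absolute constant once $k_0$ is large. The points $0$ and $c(P)$ lie in newly matched holes. So these inequalities, with the bound on the dilatation, give (I2) for $\widetilde F$ on $\Delta$ and for $\widetilde F^{-1}$ on $\widetilde F(\Delta)$, with a constant depending only on $m_1$. We take $\Lambda$ at least this large. Elsewhere the map is unchanged and the distances to matched holes do not increase.
\end{proof}

\subsection{The inductive step}
Give an unmatched source hole $R$ the weight $r(R)\diam F(B_R)$. Give an unmatched target hole $R$ the weight $r(R)\diam F^{-1}(B_R)$. Choose a hole $Q$ of maximal weight. By symmetry we may assume that it is a source hole, and we use the notation \eqref{E:notation}. We claim:
\begin{itemize}
\item[(M)] An unmatched target hole $R$ with $\dist(w_0,R)\lesssim b^{1/4}\sigma'+r(R)$ has $\ell(R)\lesssim\sigma'$. An unmatched source hole $R$ with $\dist(z_0,R)\lesssim b^{1/4}\sigma+r(R)$ has $\ell(R)\lesssim\sigma$.
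\end{itemize}
In the first case, suppose that $r(R)\ge b^{1/4}\sigma'$. Then $F(B_Q)$ lies in a bounded dilate of $B_R$, so $\diam F^{-1}(B_R)\gtrsim r(Q)$. Maximality of the weight gives $r(R)\lesssim\diam F(B_Q)\asymp b^{1/4}\sigma'$. Thus $r(R)\lesssim b^{1/4}\sigma'$ in any event, and $\ell(R)\lesssim\sigma'$ by (S3). The second case is the same.

Say that a hole $R$ is \emph{near} $(w,\tau)$ if $\dist(w,R)\le\tau+3r(R)$. The radii $r(\cdot)$ of different generations differ by a large factor. Hence:
\begin{itemize}
\item[(N)] If $R_1$ is near $(w,\tau)$, $R_2$ is larger than $R_1$, and $B_{R_2}$ meets $R_1$, then $R_2$ is near $(w,\tau)$.
\end{itemize}
Let $P$ be a largest unmatched target hole near $(w_0,\sigma')$. The disk $B(w_0,\sigma')$ lies in $F(B_Q)$, so it meets no matched hole. By (S2) and (M), $b^{-3}\sigma'\le\ell(P)\lesssim\sigma'$.

\smallskip
\emph{Case 1: $\dist(w_0,P)\le b^{1/10}\sigma'$.} Match $Q$ with $P$ by Lemma \ref{L:move}, with $\theta=1/10$.

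\smallskip
\emph{Case 2: $\dist(w_0,P)>b^{1/10}\sigma'$.} Then
\[
b^{1/10}\sigma'\lesssim r(P)\lesssim b^{1/4}\sigma',\qquad\ell(P)\gtrsim b^{-3/20}\sigma' .
\]
We find separate partners for $Q$ and for $P$.

Let $P_1$ be a largest unmatched target hole, other than $P$, near $(w_0,\sigma')$. By (S2), $\ell(P_1)\ge b^{-3}\sigma'$. Both $P$ and $P_1$ lie within $O(b^{1/4}\sigma')$ of $w_0$, so by (S1) they cannot have the same size. Hence $\ell(P_1)\lesssim\sigma'/b$, and therefore $|c(P_1)-w_0|\lesssim\sigma'$.

Put $z_1=F^{-1}(c(P))$ and $\sigma_1=\ell(P)\|DF^{-1}(c(P))\|$. Each of the disks $B_P$ and $B(w_0,r(P))$ lies in a bounded dilate of the other, so their preimages have comparable diameters. This gives $\sigma_1\asymp\ell(P)\sigma/\sigma'$. Thus
\[
b^{-3/20}\sigma\lesssim\sigma_1\lesssim\sigma,\qquad b^{1/10}\sigma\lesssim|z_1-z_0|\lesssim b^{1/4}\sigma .
\]
Let $Q_1$ be a largest unmatched source hole, other than $Q$, near $(z_1,\sigma_1)$. The disk $B(z_1,\sigma_1)$ misses $Q$ and all matched holes, so $\ell(Q_1)\ge b^{-3}\sigma_1$. By (M) and (S1), $Q_1$ is smaller than $Q$. Hence $\ell(Q_1)\lesssim\sigma/b$, and therefore $|c(Q_1)-z_1|\lesssim\sigma_1$.

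Apply Lemma \ref{L:move} with $\theta=0$ twice: to $F$, matching $Q$ with $P_1$, and to $F^{-1}$, matching $P$ with $Q_1$. In the target, the two regions of change have diameter $O(b^{1/30}\sigma')$ and contain the points $w_0$ and $c(P)$. They are therefore disjoint, and both changes can be made at once.

\smallskip
In either case the changes avoid the holes matched earlier, and (I2) persists. To check (I3), suppose that $R$ is still unmatched and that $B_R$ meets a newly matched hole on the same side. By (S1), $R$ is larger than that hole. If the new hole is $Q$, this contradicts (M). If it is $P$, $P_1$ or $Q_1$, then (N) contradicts the choice of that hole.

It remains to check (I1). Fix $z$, and let $D_1,D_2,\dots$ be the successive regions of change in the source that contain $z$. Each $D_i$ contains a matched hole from then on, so that $\delta(z)\le\diam D_i$. By \eqref{E:affine} and its analogue for $F^{-1}$, every region of change has diameter much smaller than its distance from the holes matched earlier. Hence $\diam D_{i+1}\le e^{-1}\diam D_i$.

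Suppose that $D_i$ comes from applying Lemma \ref{L:move} to a hole of generation $k$. Then $\log(1/\diam D_i)\asymp k\log k$. The error in \eqref{E:cost} is $O(k^{-3})$, which is at most $(\log(1/\diam D_i))^{-2}$ because $k>k_0$. At every stage, therefore,
\[
|\mu_F(z)|\le m_0+\sum_{i\ge0}\big(\log(1/\diam D_1)+i\big)^{-2}\le m_1,
\]
provided that $k_0$ is large. This completes the inductive step.

\subsection{Proof of Theorem \ref{T4}}
The maps constructed are uniformly quasiconformal and equal the identity outside $I$. So the weight of a given hole is bounded below as long as it is unmatched. On the other hand, weights are $O(r(\cdot))$, so only finitely many holes can ever have weight above a given positive number. Each step matches a hole of maximal weight. It follows that every hole, on either side, is eventually matched.

A subsequence of the maps converges to a quasiconformal homeomorphism $F_{k_0}$ of $\C$. It permutes the holes and is the identity outside $I$. Hence it restricts to a quasisymmetric self-map of $S$ that is the identity on $\partial I$. It preserves all holes of generation less than $k_0$ and exchanges two holes of generation $k_0$. Different large values of $k_0$ therefore give different maps. \qed

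\end{document}
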